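# Isomorphisms of operator algebras generated by left invertible operators of arbitrary index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak A_T$ be the norm-closed algebra generated by an analytic left invertible operator $T$ and its Moore–Penrose inverse. DeSantis's rigidity theorem says that in Fredholm index $-1$, bounded isomorphisms between such algebras are implemented by invertible operators. We show that isomorphisms are automatically bounded in every index. For strongly irreducible operators of any finite index with the wandering subspace property, we show that every isometric isomorphism is implemented by a unitary. This is sharp: in every index $-n\le-2$, an isomorphism arbitrarily close to isometric can fail to be completely bounded, or can link two algebras that are not similar.

## 1. Introduction

Let $T$ be a left invertible operator on a nonzero complex Hilbert space $H$. Put
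$$T^\dagger=(T^*T)^{-1}T^*,\qquad \mathfrak A_T=\overline{\operatorname{Alg}}(T,T^\dagger),\qquad n(T)=\dim\ker T^*=-\operatorname{ind}T.$$
The operator $T$ is *analytic* if $\bigcap_jT^jH=0$. We call it *bi-analytic* if it also has the *wandering subspace property*, meaning that the spaces $T^j\ker T^*$ span a dense subspace. Equivalently, both $T$ and $(T^\dagger)^*$ are analytic [Sh]. It is *strongly irreducible* if it commutes with no idempotent other than $0$ and $I$. An *isomorphism* is a linear multiplicative bijection, not assumed continuous.

### Previous results

The main theorem of DeSantis [D, Theorem B] states that if $T_1,T_2$ are analytic and $n(T_1)=n(T_2)=1$, then every bounded isomorphism $\mathfrak A_{T_1}\to\mathfrak A_{T_2}$ has the form $A\mapsto VAV^{-1}$.

The proof in [D] uses the assertion that $\mathfrak A_T$ contains the compact operators. This requires the wandering subspace property, which analytic operators can lack; see [ACT] and Example 2.1. When the compact operators are present, the boundedness assumption can be dropped, by the classical theorem on algebras containing all finite rank operators [Ch].

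For $n(T)\ge2$ these arguments do not apply. In the bi-analytic case every nonzero element of $\mathfrak A_T$ has rank at least $n(T)$. The strongest applicable results that I know are two general ones.

* By Arveson's boundary theorem [Ar], *completely* isometric isomorphisms are unitarily implemented when $T_1,T_2$ are irreducible and of finite nonzero index.
* Pitts [Pi] proved that a bounded isomorphism onto an algebra containing a norming C\*-subalgebra is completely bounded. If both algebras contain one, isometric isomorphisms are completely isometric.

Related rigidity results for other classes of algebras are in [KS] and [KMWY].

### New results

The first theorem contains DeSantis's theorem and closes the gap in its proof.

**Theorem 1.** *Let $T_1,T_2$ be analytic left invertible operators, of finite or infinite index, and let $\phi:\mathfrak A_{T_1}\to\mathfrak A_{T_2}$ be an isomorphism.*

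*(a) The map $\phi$ is bounded.*

*(b) If $n(T_1)=n(T_2)=1$, then $\phi(A)=VAV^{-1}$ for a bounded invertible $V$.*

*(c) If $T_1,T_2$ are bi-analytic and $n(T_1)=n(T_2)$, there is a closed injective operator $V$, with dense $\mathfrak A_{T_1}$-invariant domain and dense range, such that $VAx=\phi(A)Vx$ for all $A$ and all $x\in\operatorname{dom}V$.*

Property (c) is known as quasi-spatiality [GM]. Theorem 1 is proved by standard methods. Our main result gives rigidity in every finite index, with no assumption on matrix norms.

**Theorem 2.** *Let $T$ be bi-analytic with $n(T)<\infty$. Suppose that $T$ is strongly irreducible, or more generally that no nontrivial idempotent commutes with both $T$ and $T^\dagger$.*

*(a) Let $T_2$ be analytic and left invertible with $n(T_2)<\infty$. Suppose that $T_2$ is irreducible or that $n(T_2)=n(T)$. Then every isometric isomorphism $\mathfrak A_T\to\mathfrak A_{T_2}$ is implemented by a unitary.*

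*(b) For every isometric homomorphism $\rho:\mathfrak A_T\to B(H')$ there is a $\ast$-homomorphism $\pi:C^*(\rho(\mathfrak A_T))\to C^*(T)$ with $\pi\circ\rho=\mathrm{id}$.*

Thus $C^*(T)$ has the universal property of the C\*-envelope among all isometric representations. Another consequence is that two strongly irreducible bi-analytic operators of finite index are unitarily equivalent if and only if
$$\|p(T_1,T_1^\dagger)\|=\|p(T_2,T_2^\dagger)\|$$
for all noncommutative polynomials $p$ with scalar coefficients.

**Theorem 3.** *Let $n\ge2$ and $0<\varepsilon<1$. For each of the two properties below, there are strongly irreducible bi-analytic operators $T_1,T_2$ of index $-n$ on one Hilbert space, and an isomorphism $\phi:\mathfrak A_{T_1}\to\mathfrak A_{T_2}$ with $\|\phi(A)-A\|\le\varepsilon\|A\|$, having that property.*

*(a) The algebras $\mathfrak A_{T_1}$ and $\mathfrak A_{T_2}$ are not similar.*

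*(b) The map $\phi$ is not completely bounded.*

So Theorem 1(b) fails in every other finite index, and "isometric" in Theorem 2 cannot be relaxed to "nearly isometric". Part (b) also shows that the algebras of Theorem 2 need not contain a norming C\*-subalgebra, so Pitts's criterion does not cover them.

## 2. Preliminaries

Write $\mathfrak A=\mathfrak A_T$, $L=T^\dagger$ and $P=I-TL$. Then $P$ is the orthogonal projection onto $\mathcal E=\ker T^*$. We have $LT=I$ and $PT=LP=0$, and $\mathfrak A$ is the closed span of the operators $T^iL^j$. Hence
$$PL^jT^iP=\delta_{ij}P,\qquad P\mathfrak AP=\mathbb CP.\tag{2.1}$$
The spaces
$$E=\operatorname{span}\{T^jP:j\ge0\},\qquad F=\operatorname{span}\{L^{*j}P:j\ge0\}$$
are dense in $\mathfrak AP$ and $\mathfrak A^*P$ respectively. By (2.1), the map $a\otimes w\mapsto aw$ is injective on $E\otimes\mathcal E$ and on $F\otimes\mathcal E$.

The identity $I-T^mL^m=\sum_{j<m}T^jPL^j$ gives $\bigcap_j\ker PL^j=\bigcap_jT^jH$. Therefore, as in [Sh],
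$$T\text{ is analytic}\iff (P\mathfrak Ax=0\Rightarrow x=0)\iff\operatorname{span}F\mathcal E\text{ is dense}.\tag{2.2}$$
The wandering subspace property says that $\operatorname{span}E\mathcal E$ is dense. Replacing $T$ by $L^*$ replaces $L$ by $T^*$, preserves $P$, and interchanges $E$ and $F$.

**Example 2.1.** Let $h=1-2z$, and give the Hardy space $H^2$ the equivalent norm
$$\big(|f(0)|^2+\|f-f(0)h\|_{H^2}^2\big)^{1/2}.$$
Multiplication by $z$ is analytic and left invertible, and $\mathcal E=\mathbb Ch$. Every function in $\overline{\mathfrak Ah}$ vanishes at $1/2$. So the wandering subspace property fails, and $\mathfrak A$ does not contain all compact operators.

## 3. Proof of Theorem 1

Objects attached to $T_i$ carry the subscript $i$.

**(a)** Let $\mathfrak S$ be the separating space of $\phi$, the closed subspace of all limits $\lim\phi(A_k)$ with $A_k\to0$. We use the stability lemma [JS]: if a linear map $\phi$ between Banach spaces satisfies $\phi R_1=R_2\phi$ for bounded operators $R_1,R_2$, then the spaces $\overline{R_2^k\mathfrak S}$ are eventually constant.

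Apply this to left multiplication by $\phi^{-1}(T_2)$ and by $T_2$. The latter is bounded below, so each $T_2^k\mathfrak S$ is closed. Thus for some $N$ we have $T_2^N\mathfrak S=T_2^k\mathfrak S$ for all $k\ge N$. Every operator in this space has range in $\bigcap_kT_2^kH_2=0$. Hence $\mathfrak S=0$, and $\phi$ is bounded by the closed graph theorem.

**An equivalence of idempotents.** Put $Q=\phi(P_1)$. We claim that there are
$$u\in Q\mathfrak A_2P_2,\quad v\in P_2\mathfrak A_2Q\qquad\text{with}\qquad uv=Q,\quad vu=P_2.\tag{3.1}$$
By (2.2) for $T_2$, there is a nonzero $v\in P_2\mathfrak A_2Q$. By (2.2) for $T_1$, we have $0\ne Q\mathfrak A_2v\subset Q\mathfrak A_2Q=\mathbb CQ$. So $uv=Q$ for some $u\in Q\mathfrak A_2P_2$. Finally $vu\in\mathbb CP_2$ and $vuv=v$, so $vu=P_2$.

**(b)** The map $\Psi(B)=v\phi(B)$ is a bounded bijection $P_1\mathfrak A_1\to P_2\mathfrak A_2$, and $\Psi(BA)=\Psi(B)\phi(A)$. Let $e_i$ be a unit vector spanning $\mathcal E_i$. Since $P_i\mathfrak A_i$ is closed and $\mathfrak A_i^*e_i$ is dense,
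$$P_i\mathfrak A_i=\{\langle\cdot,y\rangle e_i:y\in H_i\}.$$
So $\Psi(\langle\cdot,y\rangle e_1)=\langle\cdot,Ry\rangle e_2$ for a bounded invertible $R$, and $RA^*=\phi(A)^*R$. Take $V=(R^*)^{-1}$.

**(c)** Fix a unitary $U:\mathcal E_1\to\mathcal E_2$ and put
$$\mathcal G=\{(x,y)\in H_1\oplus H_2:\ UP_1Ax=v\phi(A)y\text{ for all }A\in\mathfrak A_1\}.$$
This subspace is closed and invariant under every $A\oplus\phi(A)$. By (2.2) and $vu=P_2$, a pair in $\mathcal G$ has $x=0$ if and only if $y=0$. So $\mathcal G$ is the graph of a closed injective intertwiner $V$.

By (2.1) and (3.1), $(w,uUw)\in\mathcal G$ for every $w\in\mathcal E_1$. Hence the domain of $V$ contains $\mathfrak A_1\mathcal E_1$, and its range contains $\mathfrak A_2vu\,\mathcal E_2=\mathfrak A_2\mathcal E_2$. Both are therefore dense. ∎

## 4. Proof of Theorem 2

Let $T$ satisfy the hypotheses of Theorem 2, and put $n=n(T)$. The hypotheses also hold for $L^*$, so every statement about $E$ has a counterpart for $F$.

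We first find finite rank elements of $\mathfrak A$ whose norming vectors are cyclic. The first two derivatives of the norm at these elements will then recover the Hilbert space.

Call a subspace $E'\subset E$ *cofinite* if it has finite codimension. For example, $\{a\in E:Y^*a=0\}$ is cofinite whenever $Y$ has finite rank. Put
$$\mathcal S(E')=\operatorname{span}\{a^*a:a\in E'\}\subset B(\mathcal E).$$
By polarization, this space contains $b^*a$ for all $a,b\in E'$. If $a\neq0$, then $a^*a$ is positive definite on $\mathcal E$.

**Lemma 4.1.** *If $E'$ is cofinite and $0\ne\mathcal W\subsetneq\mathcal E$ is a subspace, then $\dim\operatorname{span}\mathcal S(E')\mathcal W>\dim\mathcal W$.*

*Proof.* Suppose not, and put $\mathcal V=\operatorname{span}\mathcal S(E')\mathcal W$. Then $\mathcal V=a^*a\mathcal W$ for any nonzero $a\in E'$. By positive definiteness, $\mathcal E$ is the algebraic direct sum of $\mathcal W$ and $\mathcal W'=\mathcal E\ominus\mathcal V$. Also $E'\mathcal W\perp E'\mathcal W'$.

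Let $q$ be the idempotent onto $\mathcal W$ along $\mathcal W'$. Define $Q$ on $\mathcal D=\operatorname{span}E\mathcal E$ by $Q(aw)=aqw$. Then $Q$ commutes with $T$ and $L$ on $\mathcal D$. It is contractive on $\mathcal D_0=\operatorname{span}E'\mathcal E$, which has finite codimension in $\mathcal D$.

We have $PL^jQ=qPL^j$ on $\mathcal D$ for all $j$, so $Q$ is closable by (2.2). The domain of its closure contains $\overline{\mathcal D_0}+\mathcal D$. This space is dense. It is also closed, being a finite-dimensional extension of a closed subspace. So $Q$ extends to a bounded nontrivial idempotent commuting with $T$ and $L$, a contradiction. ∎

We use the following standard fact of perturbation theory [Ka].

**(P)** Let $G\ge0$ have finite rank, with largest eigenvalue $\lambda>0$ and corresponding eigenspace $\mathcal M$. Let $G(s)=G+sG_1+s^2G_2$ with $G_1,G_2$ bounded and self-adjoint. For small real $s$, the spectrum of $G(s)$ near $\lambda$ consists of the eigenvalues $\lambda+s\lambda_i+O(s^2)$. Here the $\lambda_i$ are the eigenvalues of the compression of $G_1$ to $\mathcal M$, counted with multiplicity.

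**Lemma 4.2.** *Let $E'\subset E$ and $F'\subset F$ be cofinite, and let $\mathcal X=\operatorname{span}\{ac^*:a\in E',\,c\in F'\}\subset\mathfrak A$. There are $X\in\mathcal X$ of norm one and unit vectors $\xi$ and $\eta=X\xi$ such that*
$$\ker(I-X^*X)=\mathbb C\xi,\qquad P\mathfrak A\xi=P\mathfrak A^*\eta=\mathcal E.$$

*Proof.* For a nonzero finite rank $X$, let $N(X)$ be the compact set of unit vectors at which $X$ attains its norm. For $0\ne X\in\mathcal X$ put
$$\mu(X)=\min_{\xi\in N(X)}\dim\{c^*\xi:c\in F'\},\qquad \nu(X)=\min_{\eta\in N(X^*)}\dim\{a^*\eta:a\in E'\}.$$
Both numbers lie between $1$ and $n$.

If $X'$ is close to $X$, then $N(X')$ lies in a small neighbourhood of $N(X)$. By compactness there are therefore $c_1,\dots,c_k\in F'$ such that
$$\dim\operatorname{span}\{c_1^*\xi,\dots,c_k^*\xi\}\ge\mu(X)\qquad\text{for all }X'\text{ near }X\text{ and all }\xi\in N(X').\tag{4.1}$$
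In particular $\mu$ is lower semicontinuous, and so is $\nu$.

*Step 1: there is $X$ with $\mu(X)=\nu(X)=n$.* Choose $X$ maximizing $\mu+\nu$. Then $\mu$ and $\nu$ are constant near $X$ in $\mathcal X$. Take $c_j$ as in (4.1).

Among the cofinite subspaces of $\{a\in E':X^*a=0\}$, choose $E_0$ with $\dim\mathcal S(E_0)$ minimal. Every cofinite subspace of $E_0$ then has the same space $\mathcal S(E_0)$. So we can successively choose finitely many $a_{js}\in E_0$, with mutually orthogonal ranges, such that for each $j\le k$ the operators $a_{js}^*a_{js}$ form a basis of $\mathcal S(E_0)$.

Put $X'=X+t\sum_{j,s}a_{js}c_j^*$ with $t>0$ small. For $\xi\in N(X')$,
$$a_{js}^*X'\xi=t\,a_{js}^*a_{js}\,c_j^*\xi.$$
Hence the subspace $\{a^*X'\xi:a\in E'\}$ contains $\mathcal S(E_0)\operatorname{span}\{c_j^*\xi\}$. Every vector in $N(X'^*)$ is a multiple of such an $X'\xi$. So Lemma 4.1 and (4.1) give
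$$\nu(X)=\nu(X')\ge\min(\mu(X)+1,\,n).$$
Symmetrically, $\mu(X)\ge\min(\nu(X)+1,n)$. These inequalities force $\mu(X)=\nu(X)=n$.

*Step 2: simplicity.* Among all $X$ with $\mu(X)=\nu(X)=n$, choose one for which the top eigenspace $\mathcal M$ of $X^*X$ has least dimension. Suppose $\mathcal M$ contains orthogonal unit vectors $\xi_1,\xi_2$.

Fix a nonzero $a\in E'$ with $X^*a=0$. Since $\mu(X)=n$, the sesquilinear form $(c,d)\mapsto\langle ac^*\xi_1,ad^*\xi_2\rangle$ on $F'$ is nonzero. By polarization, some $Y=ac^*$ has $\langle Y\xi_1,Y\xi_2\rangle\ne0$. So the compression of $Y^*Y$ to $\mathcal M$ is not scalar.

Now $(X+tY)^*(X+tY)=X^*X+t^2Y^*Y$. By (P), for small $t\ne0$ its top eigenspace has smaller dimension than $\mathcal M$. But $\mu(X+tY)=\nu(X+tY)=n$ by lower semicontinuity, contradicting the choice of $X$. Thus $\dim\mathcal M=1$, and it remains to normalize $X$. ∎

**Proposition 4.3.** *Let $\rho:\mathfrak A\to B(H')$ be an isometric homomorphism with $\rho(P)$ of finite rank. There is an isometry $W:H\to H'$ with $\rho(A)W=WA$ and $\rho(A)^*W=WA^*$ for all $A\in\mathfrak A$.*

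*Proof.* We twice use the following observation: *contractions $U,U'$ with $U'^*U=I$ are equal and isometric.* Indeed, $\|Ux-U'x\|^2\le2\|x\|^2-2\|x\|^2=0$.

*Step 1: differentiating the norm.* Fix $m\ge0$. Apply Lemma 4.2 with
$$E'=\{a\in E:a^*T^jP=0\text{ for }j\le m\},\qquad F'=\{c\in F:c^*L^{*j}P=0\text{ for }j\le m\}.$$
The resulting $X$ satisfies
$$X^*T^jP=0,\qquad PL^jX^*=0\qquad(0\le j\le m).\tag{4.2}$$
The operator $\rho(X)$ has finite rank, so it attains its norm. Choose unit vectors $\xi',\eta'$ with $\rho(X)\xi'=\eta'$. Then $\rho(X)^*\eta'=\xi'$.

For $A\in\mathfrak A$ and small real $t$, (P) gives
$$1+t\operatorname{Re}\langle\rho(A)\xi',\eta'\rangle\le\|X+tA\|=1+t\operatorname{Re}\langle A\xi,\eta\rangle+O(t^2).$$
Using both signs of $t$, and then $iA$ in place of $A$, we obtain
$$\langle\rho(A)\xi',\eta'\rangle=\langle A\xi,\eta\rangle.\tag{4.3}$$

Next let $Y\in\mathfrak A$ satisfy $X^*Y=0$. By the parallelogram law and (P),
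$$1+t^2\|\rho(Y)\xi'\|^2=\tfrac12\sum_\pm\|\rho(X\pm tY)\xi'\|^2\le\|X^*X+t^2Y^*Y\|=1+t^2\|Y\xi\|^2+O(t^4).$$
The same argument applies to adjoints. Therefore
$$\|\rho(Y)\xi'\|\le\|Y\xi\|\ \text{ if }X^*Y=0,\qquad \|\rho(Y)^*\eta'\|\le\|Y^*\eta\|\ \text{ if }YX^*=0.\tag{4.4}$$

*Step 2: an isometry on $\mathcal E$.* By Lemma 4.2, (4.2) and (4.4), the formulas
$$U(PA\xi)=\rho(PA)\xi',\qquad U'(PB^*\eta)=\rho(BP)^*\eta'\qquad(A,B\in\mathfrak A)$$
define linear contractions on all of $\mathcal E$. Applying (4.3) to $BPA$ shows that $U'^*U=I$. So $U=U'$ is an isometry, and $\rho(P)U=U$.

Apply (4.4) to $Y=\sum_{j\le m}T^jPA_j$ and to $Y=\sum_{j\le m}B_jPL^j$. For all $w_0,\dots,w_m\in\mathcal E$ we get
$$\Big\|\sum_{j\le m}\rho(T^jP)Uw_j\Big\|\le\Big\|\sum_{j\le m}T^jw_j\Big\|,\qquad \Big\|\sum_{j\le m}\rho(PL^j)^*Uw_j\Big\|\le\Big\|\sum_{j\le m}L^{*j}w_j\Big\|.\tag{4.5}$$

*Step 3: passing to the limit.* The isometries $U=U_m$ map $\mathcal E$ into the finite-dimensional space $\rho(P)H'$. A subsequential limit $U$ is an isometry with $\rho(P)U=U$ that satisfies (4.5) for every $m$.

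*Step 4: extension to $H$.* By (4.5) and bi-analyticity, the formulas
$$W(T^jw)=\rho(T^jP)Uw,\qquad W'(L^{*j}w)=\rho(PL^j)^*Uw\qquad(w\in\mathcal E)$$
define contractions $H\to H'$. Checking on the generators $T$ and $L$ gives $WA=\rho(A)W$ and $W'A^*=\rho(A)^*W'$. By (2.1),
$$\langle WT^iw,\,W'L^{*j}w'\rangle=\delta_{ij}\langle w,w'\rangle=\langle T^iw,\,L^{*j}w'\rangle.$$
Hence $W'^*W=I$, and $W=W'$ is an isometry. ∎

**Proof of Theorem 2(a).** Let $\phi$ be the isomorphism. By (3.1), $\phi(P)$ has rank $n(T_2)$. Proposition 4.3 gives an intertwining isometry $W$ whose range reduces $\mathfrak A_{T_2}$. If $T_2$ is irreducible, $W$ is onto.

If instead $n(T_2)=n$, then $\operatorname{ran}\phi(P)=W\mathcal E$, so $\phi(P)$ vanishes on $(WH)^\perp$. Since $P_2=v\phi(P)u$, we get $P_2\mathfrak A_{T_2}y=0$ for every $y\perp WH$. By (2.2), $W$ is again onto. ∎

**Proof of Theorem 2(b).** Finite rank of $\rho(P)$ was used only for norm attainment in Step 1 and for the limit in Step 3. Ultrapowers replace both uses.

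Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\iota:B(H')\to B(H'_\omega)$ and $\iota':B(H'_\omega)\to B((H'_\omega)_\omega)$ be the canonical faithful $\ast$-representations on the Hilbert space ultrapowers. Every operator $\iota(B)$ attains its norm. So Steps 1 and 2 apply to $\iota\rho$ and give isometries $U_m:\mathcal E\to H'_\omega$.

The isometry $Uw=(U_mw)_m\in(H'_\omega)_\omega$ satisfies the conclusion of Step 3 for $\iota'\iota\rho$. Step 4 then gives an intertwining isometry $W$ with reducing range. Take $\pi(B)=W^*\iota'\iota(B)W$. ∎

## 5. A family of examples, and proof of Theorem 3(a)

We use the familiar triangular representation attached to a derivation. The algebras obtained are relatives of the differential algebras of Kissin and Shulman [KS].

Let $S$ be the unilateral shift on $\ell^2$, with basis $e_1,e_2,\dots$. Put $p=I-SS^*$ and $\mathcal J=\operatorname{span}\{S^iS^{*j}\}$. The algebra $\mathcal J$ consists of band matrices and contains all finitely supported matrices.

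Call an infinite matrix $D$, possibly unbounded, *admissible* if it is block diagonal with finite blocks, it commutes with $p$, and $[D,S]$ and $[D,S^*]$ are bounded. Then $[D,A]$ is bounded for every $A\in\mathcal J$.

For a row $\mathbf D=(D_1,\dots,D_{n-1})$ of admissible matrices, put $\Delta=\begin{pmatrix}I&\mathbf D\\0&I\end{pmatrix}$. Writing $A^{(k)}$ for the direct sum of $k$ copies of $A$, define a homomorphism $\mathcal J\to B((\ell^2)^n)$ by
$$\rho_{\mathbf D}(A)=\Delta A^{(n)}\Delta^{-1}=\begin{pmatrix}A&\big([D_1,A]\ \cdots\ [D_{n-1},A]\big)\\0&A^{(n-1)}\end{pmatrix}.$$

Let $T=T_{\mathbf D}=\rho_{\mathbf D}(S)$. The operator $L=\rho_{\mathbf D}(S^*)$ is a left inverse of $T$, and $I-TL=p^{(n)}$ is self-adjoint. So $L=T^\dagger$, $n(T)=n$, and $\mathfrak A_T=\overline{\rho_{\mathbf D}(\mathcal J)}$.

The ranges of the operators $T^jP=\Delta(S^jp)^{(n)}\Delta^{-1}$ span all finitely supported vectors. The same holds for $L^{*j}P=(\Delta^*)^{-1}(S^jp)^{(n)}\Delta^*$. Thus $T$ is bi-analytic.

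We impose the following condition.

**(U)** There is a set $\Sigma\subset\mathbb N$ such that each $t\in\Sigma$ is a $1\times1$ block of every $D_j$, with entry $\lambda_j(t)$, and no nontrivial linear combination of $\lambda_1,\dots,\lambda_{n-1}$ is bounded on $\Sigma$.

**Lemma 5.1.** *Under (U), $T_{\mathbf D}$ is strongly irreducible, and the commutant of $\mathfrak A_{T_{\mathbf D}}$ is*
$$\mathcal N=\left\{\begin{pmatrix}\alpha&\beta\\0&\alpha I_{n-1}\end{pmatrix}\otimes I:\ \alpha\in\mathbb C,\ \beta\in M_{1,n-1}\right\}.$$

*Proof.* Let $\Phi$ commute with $T$. View $\tilde\Phi=\Delta^{-1}\Phi\Delta$ as an $\mathbb N\times\mathbb N$ matrix with entries in $M_n$. It commutes with $S^{(n)}$, so it is lower triangular Toeplitz. In particular $\tilde\Phi$ and $\Phi$ are row-finite, so the matrix products below are associative.

Let $\Phi_0=\begin{pmatrix}\alpha&\beta\\\gamma&\kappa\end{pmatrix}$ be the diagonal entry of $\tilde\Phi$. For $t\in\Sigma$, let $\lambda$ be the row $(\lambda_j(t))_j$. Then
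$$\Phi_{tt}=\begin{pmatrix}\alpha+\lambda\gamma&\ \beta+\lambda\kappa-(\alpha+\lambda\gamma)\lambda\\\gamma&\kappa-\gamma\lambda\end{pmatrix}.$$
These matrices are uniformly bounded. So (U) gives first $\gamma=0$ and then $\kappa=\alpha I$.

If $\Phi$ is idempotent, it follows that $\Phi_0$ is $0$ or $I$. Then $\tilde\Phi$ or $I-\tilde\Phi$ is a strictly lower triangular idempotent, and hence is zero.

If $\Phi$ commutes with both $T$ and $L$, then $\tilde\Phi$ is also upper triangular, so $\tilde\Phi=\Phi_0\otimes I\in\mathcal N$. Elements of $\mathcal N$ commute with $\Delta$ and with every $A^{(n)}$. This proves the second assertion. ∎

Suppose that $\mathbf D'$ differs from $\mathbf D$ only in its first entry, and that
$$\|[D_1'-D_1,A]\|\le\varepsilon\max(\|A\|,\|[D_1,A]\|)\qquad(A\in\mathcal J).\tag{5.1}$$
Then $\|\rho_{\mathbf D'}(A)-\rho_{\mathbf D}(A)\|\le\varepsilon\|\rho_{\mathbf D}(A)\|$. Since $\varepsilon<1$, the map $\rho_{\mathbf D}(A)\mapsto\rho_{\mathbf D'}(A)$ extends to an isomorphism $\phi:\mathfrak A_{T_{\mathbf D}}\to\mathfrak A_{T_{\mathbf D'}}$ with $\|\phi(B)-B\|\le\varepsilon\|B\|$. Both parts of Theorem 3 use this $\phi$.

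**Proof of Theorem 3(a).** Let $\Lambda=\operatorname{diag}(1,2,3,\dots)$. Put $\theta_1=1$, and choose distinct $\theta_2,\dots,\theta_{n-1}\in(\frac14,\frac12)$. Take
$$D_j=\Lambda^{\theta_j},\qquad D_1'=\Lambda+i\varepsilon\Lambda^{1/2}.$$
Both rows are admissible and satisfy (U). Inequality (5.1) follows from the entrywise identity
$$[\Lambda^{1/2},A]=\int_0^\infty e^{-s\Lambda^{1/2}}[\Lambda,A]\,e^{-s\Lambda^{1/2}}\,ds.$$

Suppose that $V\mathfrak A_{T_{\mathbf D'}}V^{-1}=\mathfrak A_{T_{\mathbf D}}$. By Lemma 5.1, $V$ normalizes $\mathcal N$. Let $N_\beta\in\mathcal N$ be the element with $\alpha=0$. Then $VN_\beta=N_{\beta'}V$ for a linear bijection $\beta\mapsto\beta'$.

Each nonzero $N_\beta$ has the first copy of $\ell^2$ as its range. So $V$ restricts to an invertible operator $V_0$ on that copy. Letting $\beta'$ run through the standard basis shows that
$$V=\begin{pmatrix}V_0&(V_1\ \cdots\ V_{n-1})\\0&(c_{jk}V_0)_{j,k}\end{pmatrix}$$
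for some scalars $c_{jk}$.

Every element of $\mathfrak A_{T_{\mathbf D}}$ has the form $\rho_{\mathbf D}(A)$ for a bounded matrix $A$, with commutators computed entrywise. So for $A'\in\mathcal J$ we have $\rho_{\mathbf D}(A)V=V\rho_{\mathbf D'}(A')$, where $A=V_0A'V_0^{-1}$. Put $f(s)=\sum_jc_{j1}s^{\theta_j}$ and $Y=V_1V_0^{-1}$. Comparing $(1,2)$ entries gives
$$[f(\Lambda),A]=V_0[D_1',A']V_0^{-1}+[Y,A].$$

Take $A'=\langle\cdot,e_1\rangle e_t$. Then $[D_1',A']=\sigma_tA'$, where $\sigma_t=t+i\varepsilon\sqrt t-1-i\varepsilon$. Also $A=\langle\cdot,y\rangle V_0e_t$, where $y\neq0$ does not depend on $t$. Apply the last display to a fixed $e_r$ with $\langle e_r,y\rangle\ne0$. This gives
$$\|(f(\Lambda)-f(r)-\sigma_t)V_0e_t\|\le C\|V_0e_t\|$$
with $C$ independent of $t$.

Hence there are integers $s_t\to\infty$ with $f(s_t)=t+i\varepsilon\sqrt t+O(1)$. The real and imaginary parts of $f(s)$ are then asymptotic to nonzero multiples of some $s^{\theta_j}$ and $s^{\theta_k}$, and necessarily $\theta_j=2\theta_k$. Our choice of exponents excludes this. ∎

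## 6. Proof of Theorem 3(b)

Write $\|(x_\alpha)\|_c=\|\sum_\alpha x_\alpha^*x_\alpha\|^{1/2}$ for the norm of a finite column of operators. We begin with the standard discrepancy between row and column norms.

**Lemma 6.1.** *For each $\delta>0$ there are $N$ and $m\ge2$, invertible matrices $g_1,\dots,g_m\in M_N$ with $g_1=g_m=I$, a contraction $Z_0\in M_N$, and a finite family $(x_\alpha)$ in $M_N$, such that*
$$\|[Z_0,y]\|\le\delta\max_j\|g_jyg_j^{-1}\|\quad(y\in M_N),$$
$$\max_j\|(g_jx_\alpha g_j^{-1})\|_c\le1,\qquad\|([Z_0,x_\alpha])\|_c=1.$$

*Proof.* Choose $d$ with $d^{-1/2}<\delta$. In $M_{d+1}\oplus M_{d+1}$, with matrix units indexed from $0$, put
$$x_\alpha=e_{0\alpha}\oplus d^{-1/2}e_{\alpha0}\quad(1\le\alpha\le d),\qquad Z_0=0\oplus e_{00}.$$
All products $x_\alpha x_\beta$ vanish, so $\mathcal A=\operatorname{span}\{I,x_1,\dots,x_d\}$ is an algebra. We have $[Z_0,x_\alpha]=0\oplus(-d^{-1/2}e_{\alpha0})$. It follows that $\|[Z_0,y]\|\le d^{-1/2}\|y\|$ on $\mathcal A$, and that $\|(x_\alpha)\|_c=\|([Z_0,x_\alpha])\|_c=1$.

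Tensor everything with $I_{2d+2}$. This makes $\mathcal A$ reflexive. Indeed, an operator preserving all $\mathcal A$-invariant subspaces has the form $y\otimes I$. It also maps $\Omega=\sum e_k\otimes e_k$ into $\mathcal A\Omega$, so it lies in $\mathcal A$. By finite dimensionality there are projections $q_2,\dots,q_{m-1}$ with
$$\mathcal A=\{y:(I-q_j)yq_j=0\text{ for all }j\}.$$

Put $g_j=q_j+r(I-q_j)$ for $1<j<m$, where $r\ge1$. On $\mathcal A$, conjugation by $g_j$ is a convex combination of the identity and the block diagonal compression. So it is completely contractive there, which gives the column estimate.

As $r\to\infty$, the bounded sets $\{y:\max_j\|g_jyg_j^{-1}\|\le1\}$ accumulate only in the unit ball of $\mathcal A$. Hence the first inequality holds for large $r$. ∎

The next lemma encodes all the $g_j$ in one slowly varying matrix.

**Lemma 6.2.** *For each integer $K\ge1$ there are integers $\ell\ge\tau\ge K^2$ and a finite-dimensional Hilbert space $\mathcal K$ with the following property. On $\mathcal H=\bigoplus_{t=-\ell}^{\ell}\mathcal K$ there are operators $B=\bigoplus_tB_t$ and $Z$, a finite family $(Y_\alpha)$, and an orthogonal projection $Q$ commuting with $B$, such that:*

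1. *$\|B_{t+1}-B_t\|\le1$ and $B_{\pm\ell}=-i\tau I$;*
2. *$B$ is invertible on $\ker Q$, with inverse of norm at most $K^{-2}$;*
3. *$Z=QZQ$, $\|Z\|\le1$, and $\|ZB\|,\|BZ\|\le K$;*
4. *$\|[Z,Y]\|\le3/K$ whenever $Y=QYQ$ and $\|Y\|,\|[B,Y]\|\le1$;*
5. *$[B,Y_\alpha]=0$, $\|(Y_\alpha)\|_c\le1$ and $\|([Z,Y_\alpha])\|_c=1$.*

*Proof.* Apply Lemma 6.1 with $\delta=1/(K(2K^2+1))$. On $\mathcal K=\mathbb C^N\otimes\mathbb C^m$ put
$$g=\sum_jg_j\otimes e_{jj},\qquad J=\sum_{j<m}I\otimes e_{j,j+1},\qquad R=gJg^{-1},\qquad C=I\otimes e_{m1}.$$
The matrix $G(u)=R+uC$ is invertible for $u\ne0$. Since $GL(\mathcal K)$ is connected, $G|_{[-1,1]}$ extends to a $1$-Lipschitz path on some $[-a,a]$, $a\in\mathbb N$, which is invertible for $u\neq0$ and has $G(\pm a)=-iI$.

Let $\tau\geq K^2$ be a large integer. Put $\ell=a\tau$ and $B_t=\tau G(t/\tau)$, so that $B_t=\tau R+tC$ for $|t|\le\tau$. Let $Q$ project onto the summands with $|t|\le K^2$, and set
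$$Z=\bigoplus_{|t|\le K^2}z(t)\,Z_0\otimes e_{1m},\qquad z(t)=\frac K{K+it}.$$
Let $Y_\alpha$ equal $g(x_\alpha\otimes I)g^{-1}$ on the summand $t=0$, and zero elsewhere.

Property 1 is immediate. Property 5 follows from Lemma 6.1, since $[Z,Y_\alpha]=[Z_0,x_\alpha]\otimes e_{1m}$ on the summand $t=0$. Property 3 holds because $R$ annihilates $Z_0\otimes e_{1m}$ on both sides and $|tz(t)|\le K$.

For $K^2<|t|\le\tau$, the matrix $B_t$ has one nonzero block in each row and column, so $\|B_t^{-1}\|\le\max(|t|^{-1},O(\tau^{-1}))$. For $|t|>\tau$ we have $\|B_t^{-1}\|=O(\tau^{-1})$. Thus property 2 holds for large $\tau$.

Suppose that property 4 fails for arbitrarily large $\tau$, with witnesses $Y^{(\tau)}$. The space $Q\mathcal H$ and the operator $Z$ do not depend on $\tau$. So along a subsequence the witnesses converge to a contraction $Y$ with $\|[Z,Y]\|\ge3/K$.

On $Q\mathcal H$ we have $B=\tau R+\Theta C$, where $\Theta$ is multiplication by $t$. View operators on $Q\mathcal H$ as $m\times m$ block matrices. Dividing $\|[B,Y^{(\tau)}]\|\le1$ by $\tau$ gives $[R,Y]=0$. Thus $g^{-1}Yg$ commutes with $J$. It follows that $Y$ is upper triangular, with $Y_{jj}=g_jyg_j^{-1}$, where $y=Y_{11}=Y_{mm}$.

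The $(m,1)$ entry of $[B,Y^{(\tau)}]$ is $\Theta Y^{(\tau)}_{11}-Y^{(\tau)}_{mm}\Theta$. Hence $\|[\Theta,y]\|\le1$, and
$$\|[z(\Theta),y]\|=K\,\|(K+i\Theta)^{-1}[\Theta,y](K+i\Theta)^{-1}\|\le1/K.$$
Each entry $y_{st}\in M_N$ of $y$ satisfies $\max_j\|g_jy_{st}g_j^{-1}\|\le1$. By Lemma 6.1, $\|[Z_0,y]\|\le(2K^2+1)\delta=1/K$.

Since $Y$ is upper triangular, the only possibly nonzero block of $[Z,Y]$ is $[z(\Theta)Z_0,y]$, in position $(1,m)$. Its norm is at most $2/K$, a contradiction. ∎

**Proof of Theorem 3(b).** Choose integers $K_k$ with $\sum_{k\ge1}7k/K_k\le\varepsilon$. Apply Lemma 6.2 to each $K_k$, and denote the resulting objects by $\mathcal H_k,\tau_k,\ell_k,B^{(k)},Z_k,Q_k,Y_{k,\alpha}$. Inductively choose integers $1<h_1<h_2<\cdots$ with
$$|h_k-h_l|\ge\|B^{(l)}\|+K_k^2\qquad(k\ne l).\tag{6.1}$$

*Construction.* Let $M$ be the diagonal matrix listing the positive integers in nondecreasing order, with $h_k$ repeated $\dim\mathcal H_k$ times and every other integer listed once.

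Identify the $h_k$-eigenspace of $M$ with $\mathcal H_k$ as follows. For each vector of an orthonormal basis of the corresponding space $\mathcal K$ in turn, list its copies in the summands $t=-\ell_k,\dots,\ell_k$ consecutively. Then $S$ maps summand $t$ identically onto summand $t+1$ whenever $t<\ell_k$. Define
$$D_1=M+\bigoplus_k\big(B^{(k)}+i\tau_k\big),\qquad D_1'=D_1+\bigoplus_kkZ_k,\qquad D_j=M^{1/j}\quad(2\le j\le n-1).$$

The matrix $D_1-M$ vanishes on the two end summands of each $\mathcal H_k$, and also outside these spaces. By property 1, its commutators with $S$ and $S^*$ have norm at most $1$. The diagonal entries of each $M^{1/j}$ have increments at most $1$. So $\mathbf D$ is admissible.

The estimate (5.1), proved next, shows that $\mathbf D'$ is admissible too. Both rows satisfy (U), with $\Sigma$ the infinite set of indices outside the spaces $\mathcal H_k$.

*Proof of (5.1).* Fix $k$. Write $K,Q,Z$ for $K_k,Q_k,Z_k$, and put $\zeta=h_k+i\tau_k$. The matrix $D_1-\zeta$ commutes with $Q$ and equals $B^{(k)}$ on $\mathcal H_k$.

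On $\ker Q\subset\ell^2$ it has a block diagonal inverse $\Gamma$ with $\|\Gamma\|\le K^{-2}$. This follows from property 2 inside $\mathcal H_k$, from (6.1) on $\mathcal H_l$ for $l\neq k$, and from $\tau_k\ge K^2$ on $\Sigma$. Extend $\Gamma$ by zero on $\operatorname{ran}Q$.

Let $A\in\mathcal J$ satisfy $\|A\|,\|[D_1,A]\|\le1$. Then
$$ZA(I-Q)=ZA(D_1-\zeta)\Gamma=\big(ZB^{(k)}A-Z[D_1,A]\big)\Gamma.$$
By property 3, this has norm at most $(K+1)/K^2\le2/K$. Likewise $\|(I-Q)AZ\|\le2/K$. Property 4 gives $\|[Z,QAQ]\|\le3/K$. Hence $\|[Z_k,A]\|\le7/K_k$. Multiplying by $k$ and summing proves (5.1).

*Failure of complete boundedness.* Each $Y_{k,\alpha}$ is a finitely supported matrix commuting with $D_1,\dots,D_{n-1}$. By property 5,
$$\|(\rho_{\mathbf D}(Y_{k,\alpha}))_\alpha\|_c\le1,\qquad \|(\rho_{\mathbf D'}(Y_{k,\alpha}))_\alpha\|_c\ge k\,\|([Z_k,Y_{k,\alpha}])_\alpha\|_c=k.$$
Since $k$ is arbitrary, $\phi$ is not completely bounded. The operators $T_{\mathbf D}$ and $T_{\mathbf D'}$ are bi-analytic of index $-n$, and they are strongly irreducible by Lemma 5.1. ∎
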